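\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Slices of dynamically defined sets]{A short proof of Rapaport's theorems on slices of dynamically defined sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 28A80 Secondary: 28A78}
\keywords{Self-similar set, self-affine set, slices, Hausdorff content, packing measure}

\begin{abstract}
Let $K\subset\R^n$ be a strongly separated self-similar set of dimension $s>m$. Rapaport determined when typical slices of $K$ of codimension $m$ have positive $\cH^{s-m}$-measure. He also showed that typical slices of certain products of Cantor sets, such as $C_{1/4}\times C_{1/3}$, are null in the critical dimension. We derive both theorems from one identity: the Hausdorff content of the slices parallel to a given subspace is a constant multiple of the density of the projected measure. The identity follows from a maximum principle, and no ergodic theory or conditional measures are needed. A short proof of Rapaport's theorem on packing measure is also included.
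\end{abstract}
\maketitle

\section{Introduction}

Fix integers $1\le m<n$ and a compact set $K\subset\R^n$ with $0<\cH^s(K)<\infty$, where $s>m$. By the slicing theorem of Marstrand and Mattila, a typical affine subspace of codimension $m$ through a typical point of $K$ meets $K$ in a set of dimension $s-m$ and finite $\cH^{s-m}$-measure (see Theorem 10.11 in \cite{Ma}). The theorem leaves open whether this measure is positive.

Suppose that $K$ is self-similar and strongly separated, with natural measure $\mu$. For $m=1$ and without rotations, Kempton \cite{Ke} related positivity to the boundedness of the densities of the projections of $\mu$. Rapaport \cite{Ra} proved such a criterion for all $m$ and all rotation groups (Theorem \ref{TH} below). Following work of Orponen \cite{Or}, he also studied the packing measure of the slices (Theorem \ref{TP}). Finally, he showed that typical slices are null when $K$ is a product of two Cantor sets whose contraction ratios are reciprocals of multiplicatively independent Pisot numbers (Theorem \ref{TA}).

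The proofs in \cite{Ra} disintegrate $\mu$ along the slices and follow the conditional measures along the orbits of an ergodic skew product, one for each of the two settings. Density theorems convert this into information on Hausdorff measure, and an integral-geometric inequality handles the part of a slice that the conditional measure does not see.

Our proofs of Theorems \ref{TH} and \ref{TA} use none of these tools. We integrate the Hausdorff \emph{content} of the slices parallel to a given subspace. The result is upper semicontinuous in the subspace, and by subadditivity it is at most an average of its values at rotated subspaces. It is therefore constant along orbits of the rotation group, and nothing was lost in the subadditivity. This forces the content of the slices to be a constant multiple of the density of the projection of $\mu$. Since content is bounded, either the density is bounded or the constant is zero. For products of Cantor sets the same argument shows that one projection which is not absolutely continuous makes the constant vanish in every direction.

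The closest earlier argument is that of B\'ar\'any \cite{Ba}, which builds on B\'ar\'any, K\"aenm\"aki and Yu \cite{BKY}. He introduces the same integral for dominated planar self-affine sets, proves its semicontinuity and the subadditive inequality, identifies it by Ruelle's Perron--Frobenius theorem, and relates its positivity to bounded projected densities. We borrow this scheme, with a maximum principle in place of the transfer operator. His results do not contain the ones below: a system of similarities is not dominated, and for our products of Cantor sets he treats only a coordinate direction. Earlier, Farkas \cite{Fa} used semicontinuity of content to show that the Hausdorff measure of a linear image of a self-similar set is invariant under its rotation group. The projection that is not absolutely continuous comes from Nazarov, Peres and Shmerkin \cite{NPS}, and we reproduce the short argument. For packing measure we keep Rapaport's recurrence argument, and the gain is smaller: one estimate gives all parts of the theorem, and no descriptive set theory is needed.

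Section \ref{S2} contains the statements. Self-similar sets are treated in Section \ref{S3}, and products of Cantor sets in Section \ref{S4}.

\section{Statement of the results}\label{S2}

Let $G$ be the Grassmannian of $(n-m)$-dimensional linear subspaces of $\R^n$, and $\xi_G$ its invariant probability measure. We write $V_x=x+V$, and $P_V$ for the orthogonal projection onto $V$. The symbols $\cH^t$, $\cP^t$ and $\cH^t_\infty$ denote Hausdorff measure, packing measure and Hausdorff content. Thus $\cH^t_\infty(E)$ is the infimum of $\sum_i(\diam U_i)^t$ over all countable covers of $E$. With this normalization a ball of radius $\epsilon$ in $\R^m$ has $\cH^m$-measure $(2\epsilon)^m$. For a measure $\nu$ put
\[
\Theta_*^t(\nu,x)=\liminf_{\epsilon\downarrow0}\frac{\nu(B(x,\epsilon))}{(2\epsilon)^t}.
\]
Throughout, $s=\dim_HK>m$ and $t=s-m$.

\subsection{Slices of self-similar sets}

Let $K\subset\R^n$ be the attractor of finitely many similarities $\varphi_\lambda(x)=r_\lambda h_\lambda x+a_\lambda$, $\lambda\in\Lambda$, with $0<r_\lambda<1$ and $h_\lambda\in O(n)$. Assume that the sets $\varphi_\lambda(K)$ are disjoint. Let $\mu$ be the normalized restriction of $\cH^s$ to $K$. Let $H$ be the closed group generated by the $h_\lambda$, and $\xi_H$ its Haar probability measure. For $V\in G$, $x\in K$ and $h\in H$ put
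\[
F_V(x,h)=\Theta_*^m\big(P_{(hV)^\perp}\mu,\,P_{(hV)^\perp}x\big).
\]
Norms $\|\cdot\|_\infty$ are taken in $L^\infty(\mu\times\xi_H)$. Denote by $\cV$ the set of $V\in G$ such that $P_{(hV)^\perp}\mu\ll\cH^m$ for $\xi_H$-a.e.\ $h$.

Theorems \ref{TH}, \ref{TP} and \ref{TA}(ii) are Theorems 1, 4 and 6 of \cite{Ra}.

\begin{thm}\label{TH}
(i) If $V\in\cV$ and $\|F_V\|_\infty<\infty$, then $\cH^t(K\cap(x+hV))>0$ for $\mu\times\xi_H$-a.e.\ $(x,h)$.

(ii) If $V\in\cV$ and $\|F_V\|_\infty=\infty$, then $\cH^t(K\cap(x+hV))=0$ for $\mu\times\xi_H$-a.e.\ $(x,h)$.

(iii) The slice $K\cap V_x$ has positive $\cH^t$-measure for $\mu\times\xi_G$-a.e.\ $(x,V)$ exactly when $\|F_V\|_\infty<\infty$ for $\xi_G$-a.e.\ $V$.

(iv) The slice $K\cap V_x$ is $\cH^t$-null for $\mu\times\xi_G$-a.e.\ $(x,V)$ exactly when $\|F_V\|_\infty=\infty$ for $\xi_G$-a.e.\ $V$.
\end{thm}

The theorem rests on the following identity, which has no exceptional directions.

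\begin{prop}\label{PI}
For every $V\in G$ there is $c_V\in[0,\infty)$ such that for every $h\in H$, with $W=hV$,
\[
\cH^t_\infty(K\cap W_u)\,d\cH^m(u)=c_V\,d(P_{W^\perp}\mu)(u)\quad\text{as measures on }W^\perp.
\]
\end{prop}

For packing measure we have the following.

\begin{thm}\label{TP}
(i) The slice $K\cap V_x$ has positive $\cP^t$-measure for $\mu\times\xi_G$-a.e.\ $(x,V)$.

(ii) If $V\in\cV$ and $\|1/F_V\|_\infty=\infty$, then $\cP^t(K\cap(x+hV))=\infty$ for $\mu\times\xi_H$-a.e.\ $(x,h)$.

(iii) If $\|1/F_V\|_\infty=\infty$ for $\xi_G$-a.e.\ $V$, then $K\cap V_x$ has infinite $\cP^t$-measure for $\mu\times\xi_G$-a.e.\ $(x,V)$.
\end{thm}

\subsection{Slices of self-affine sets}

Here $n=2$ and $m=1$. For $0<\rho<\frac12$ let $\mu_\rho$ be the law of $(1-\rho)\sum_{j\ge0}\varepsilon_j\rho^j$, where the $\varepsilon_j$ are independent and uniform in $\{0,1\}$. Its support $C_\rho$ has dimension $d_\rho=\log2/\log\rho^{-1}$, and $\mu_\rho$ is the normalized restriction of $\cH^{d_\rho}$ to $C_\rho$.

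\begin{thm}\label{TA}
Suppose that $0<a<b<\frac12$, that $a^{-1}$ and $b^{-1}$ are Pisot numbers, that $\log b/\log a\notin\mathbb{Q}$, and that $t=d_a+d_b-1>0$. Put $K=C_a\times C_b$ and $\mu=\mu_a\times\mu_b$. Then:

(i) for every $V\in G$, we have $\cH^t(K\cap V_u)=0$ for $\cH^1$-a.e.\ $u\in V^\perp$;

(ii) $\cH^t(K\cap V_z)=0$ for $\mu\times\xi_G$-a.e.\ $(z,V)$.
\end{thm}

\begin{rem*}
Part (i) strengthens the result of \cite{Ra}, which concerns almost every direction.
\end{rem*}

\section{Proof of the results on self-similar sets}\label{S3}

\subsection{Preliminaries}\label{S31}

We use the following textbook facts from \cite{Ma}.
\begin{enumerate}
\item[(F1)] $\cH^t$ and $\cH^t_\infty$ have the same null sets (Lemma 4.6).
\item[(F2)] If $\nu\ll\cH^m$ is a finite measure on $\R^m$, then $\Theta^m_*(\nu,\cdot)$ is a version of its density (Theorem 2.12).
\item[(F3)] If $\mu$ has compact support and $\mu(B(x,r))\le Cr^s$ for all balls, where $s>m$, then $P_{V^\perp}\mu\ll\cH^m$ for $\xi_G$-a.e.\ $V$ (Theorem 9.7, as $\mu$ has finite $m$-energy).
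\end{enumerate}
Both measures $\mu$ of Section \ref{S2} satisfy the hypothesis of (F3), since the natural measure of a strongly separated self-similar set is Ahlfors regular. In the self-similar case $\xi_G(\cV)=1$, by (F3), the invariance of $\xi_G$ and Fubini's theorem.

For a word $w=\lambda_1\dots\lambda_k$ put $\varphi_w=\varphi_{\lambda_1}\circ\dots\circ\varphi_{\lambda_k}$, and let $r_wh_w$ be its linear part. The sets $K_w=\varphi_w(K)$ are called cylinders, and $K$ is the cylinder of the empty word. We have $\mu(\varphi_wA)=r_w^s\mu(A)$ for $A\subset K$. Let $\delta>0$ be the least distance between two of the sets $K_\lambda$.

Given a compact set $E\subset\R^n$ and a linear map $P:\R^n\to\R^m$, define
\[
f_{P,E}(u)=\cH^t_\infty\big(E\cap P^{-1}(u)\big),\qquad \sigma_P(E)=\int_{\R^m}f_{P,E}\,d\cH^m.
\]
Both are subadditive in $E$, and $f_{P,E}\le(\diam E)^t\,1_{PE}$.

\subsection{Auxiliary lemmas}

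The two lemmas here do not involve self-similarity, and they will be used again in Section \ref{S4}. The first is as in Lemmas 2.1 and 2.2 of \cite{Ba}.

\begin{lem}\label{Lusc}
The maps $(P,u)\mapsto f_{P,E}(u)$ and $P\mapsto\sigma_P(E)$ are upper semicontinuous.
\end{lem}

\begin{proof}
Content can be computed with open covers. By compactness, an open cover of $E\cap P^{-1}(u)$ also covers all nearby slices of $E$. This gives the first claim. The second follows by Fatou's lemma, since for bounded $P$ the functions $f_{P,E}$ are uniformly bounded and vanish outside a fixed ball.
\end{proof}

The same argument shows that $\cH^t_\infty(K\cap V_x)$ is upper semicontinuous in $(x,V)$. By (F1), the set of $(x,V)$ for which the slice is $\cH^t$-null is therefore Borel, and Fubini's theorem applies to it.

\begin{lem}\label{Lid}
Let $\mu$ be a probability measure on a compact set $K$, and put $c=\sigma_P(K)$. Suppose that $K$ has finite partitions into compact sets $Q$ of arbitrarily small diameter, all satisfying $\sigma_P(Q)=c\,\mu(Q)$. Then $f_{P,K}\,d\cH^m=c\,dP\mu$.
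\end{lem}

\begin{proof}
Let $A\subset\R^m$ be compact, and let $A_\epsilon$ be its $\epsilon$-neighbourhood. For a fine enough partition, subadditivity gives
\[
\int_Af_{P,K}\,d\cH^m\le\sum_{Q:\,PQ\cap A\ne\emptyset}\sigma_P(Q)\le c\,P\mu(A_\epsilon).
\]
Letting $\epsilon\downarrow0$ and using inner regularity, we get $f_{P,K}\,d\cH^m\le c\,dP\mu$. Both measures have total mass $c$, so they are equal.
\end{proof}

\subsection{Proofs of Proposition \ref{PI} and Theorem \ref{TH}}

Fix $V\in G$ and a linear isometry $\iota:V^\perp\to\R^m$. Put $P_h=\iota P_{V^\perp}h^{-1}$ and $f_h=f_{P_h,K}$. The map $P_h$ is $P_{(hV)^\perp}$ followed by an isometry, so we may work with it instead. It satisfies
\begin{equation}\label{Escale}
P_h\circ\varphi_w=r_wP_{h_w^{-1}h}+\text{const}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{PI}]
Put $c(h)=\sigma_{P_h}(K)$. The map $\varphi_w$ multiplies content by $r_w^t$, and by \eqref{Escale} it dilates the variable of integration by $r_w$. Hence
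\begin{equation}\label{Ecyl}
\sigma_{P_h}(K_w)=r_w^s\,c(h_w^{-1}h)=\mu(K_w)\,c(h_w^{-1}h).
\end{equation}
By subadditivity, $c(h)\le\sum_{w\in\Lambda^k}\mu(K_w)\,c(h_w^{-1}h)$ for every $k$.

By Lemma \ref{Lusc}, $c$ attains its maximum on $H$, and does so on a closed set. If $h$ lies in this set, then by the last inequality so does every $h_w^{-1}h$. These points are dense in $H$, because a closed subsemigroup of a compact group is a group. Thus $c$ equals a constant $c_V$. Now \eqref{Ecyl} is the hypothesis of Lemma \ref{Lid}, and so
\begin{equation}\label{Eid}
f_h\,d\cH^m=c_V\,dP_h\mu\quad\text{for every }h\in H.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH}]
Let $V\in\cV$. We first show that
\begin{equation}\label{Eiff}
c_V>0\iff\|F_V\|_\infty<\infty.
\end{equation}
If $c_V>0$, then \eqref{Eid} gives $F_V\le(\diam K)^t/c_V$.

Conversely, let $M=\|F_V\|_\infty<\infty$. By (F2), for $\xi_H$-a.e.\ $h$ the density of $P_h\mu$ is at most $M$ outside a $P_h\mu$-null set, that is, $P_h\mu\le M\cH^m$. As there are only countably many words, we can fix $h$ with $P_{h_w^{-1}h}\mu\le M\cH^m$ for all $w$. Given $u\in\R^m$, put $S_\epsilon=P_h^{-1}(B(u,\epsilon))$. By \eqref{Escale},
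\[
\mu(K_w\cap S_\epsilon)\le r_w^s\,M\,(2\epsilon/r_w)^m=Mr_w^t(2\epsilon)^m.
\]
Cover $K\cap P_h^{-1}(u)$ by finitely many open sets $U_i$, each meeting $K$. Since $K$ has no isolated points, there is a smallest cylinder $K_{w_i}$ containing $U_i\cap K$, and then $\diam U_i\ge\delta r_{w_i}$. For small $\epsilon$ the $U_i$ cover $K\cap S_\epsilon$, so
\[
\frac{\mu(S_\epsilon)}{(2\epsilon)^m}\le M\sum_ir_{w_i}^t\le M\delta^{-t}\sum_i(\diam U_i)^t.
\]
Hence $\Theta^m_*(P_h\mu,u)\le M\delta^{-t}f_h(u)$. Integrating in $u$ gives $1\le M\delta^{-t}c_V$, which proves \eqref{Eiff}.

Now take any $h$ with $P_h\mu\ll\cH^m$. By \eqref{Eid}, $f_h$ is positive $P_h\mu$-a.e.\ if $c_V>0$, and zero $P_h\mu$-a.e.\ if $c_V=0$. With (F1) and \eqref{Eiff} this says that
\begin{equation}\label{E01}
\mu\{x:\cH^t(K\cap(x+hV))>0\}=\begin{cases}1&\text{if }\|F_V\|_\infty<\infty,\\0&\text{if }\|F_V\|_\infty=\infty.\end{cases}
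\end{equation}
Integrating over $h$ gives (i) and (ii). For $\xi_G$-a.e.\ $V$ we have both $V\in\cV$ and $P_{V^\perp}\mu\ll\cH^m$, so \eqref{E01} holds with $h$ the identity. Integrating over $V$ gives (iii) and (iv).
\end{proof}

\subsection{Proof of Theorem \ref{TP}}

Nothing in this subsection is used elsewhere. We need one more fact, Theorem 6.11 in \cite{Ma}: if $\nu$ is a Radon measure and $\Theta^t_*(\nu,\cdot)\le\beta$ on $A$, where $0<\beta<\infty$, then $\nu(A)\le\beta\,\cP^t(A)$.

As in \cite{Ra}, let $T(x,h)=(\varphi_\lambda^{-1}x,h_\lambda^{-1}h)$ for $x\in K_\lambda$ and $h\in H$. This map preserves $\mu\times\xi_H$, and we recall why it is ergodic. Let $Z=T^{-1}Z$ be a Borel set with sections $Z_h\subset K$, and put $g(h)=\mu(Z_h)$. Then $\mu(Z_h\cap K_w)=\mu(K_w)\,g(h_w^{-1}h)$. So $g$ is a convex combination of its translates by the $h_\lambda$. By strict convexity of the $L^2$ norm it equals each of them, and hence it is a.e.\ a constant $g_0$. For a.e.\ $h$ we thus have $\mu(Z_h\cap K_w)=g_0\,\mu(K_w)$ for all $w$, which forces $g_0\in\{0,1\}$.

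\begin{proof}[Proof of Theorem \ref{TP}]
For $x\in\R^n$ and $W\in G$ put
\[
D_w(x,W)=\Theta^m_*\big(P_{W^\perp}(\mu|_{K_w}),P_{W^\perp}x\big).
\]
This Borel function depends only on $W_x$, and vanishes when $W_x$ misses $K_w$. If the numbers $D_w=D_w(x,W)$ are finite and $D_w=\sum_\lambda D_{w\lambda}$ for all $w$, they define a measure $\nu_{x,W}$ on $K\cap W_x$ with $\nu_{x,W}(K_w)=D_w$. Otherwise put $\nu_{x,W}=0$. When $P_{W^\perp}\mu\ll\cH^m$, (F2) shows that the first case occurs for $\cH^m$-a.e.\ $x\in W^\perp$, and that
\begin{equation}\label{Edis}
\mu=\int_{W^\perp}\nu_{u,W}\,d\cH^m(u),
\end{equation}
since the two sides agree on cylinders.

For $y\in K$ let $L(y,W)$ be the lower limit of $r_w^{-t}D_w(y,W)$ as $K_w$ shrinks to $y$. Define a Borel function on $K\times G$ by
\[
p(x,W)=\sup_{0<\beta\in\mathbb{Q}}\beta^{-1}\,\nu_{x,W}\{y:L(y,W)<\beta\}.
\]
If $y\in K_w$, then $K\cap B(y,\delta r_w/2)\subset K_w$. So $\Theta^t_*(\nu_{x,W},y)\le\delta^{-t}L(y,W)$ for $y\in K\cap W_x$, and the fact quoted above gives
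\begin{equation}\label{Epack}
\cP^t(K\cap W_x)\ge\delta^t\,p(x,W)\quad\text{for all }(x,W).
\end{equation}

Let $V\in\cV$. By (F2), $0<F_V<\infty$ a.e. Let $\beta_V<\infty$ be the essential infimum of $F_V$. By \eqref{Escale} and ergodicity,
\[
L(y,hV)=\liminf_{k\to\infty}F_V(T^k(y,h))\le\beta_V\quad\text{for }\mu\times\xi_H\text{-a.e.\ }(y,h).
\]
By \eqref{Edis}, for $\mu\times\xi_H$-a.e.\ $(x,h)$ the measure $\nu_{x,hV}$ is then carried by $\{y:L(y,hV)\le\beta_V\}$. Its total mass is $F_V(x,h)$, so
\[
p(x,hV)\ge F_V(x,h)/\beta_V\quad\text{for }\mu\times\xi_H\text{-a.e.\ }(x,h).
\]
The right-hand side is positive a.e., and it is infinite a.e.\ if $\|1/F_V\|_\infty=\infty$. With \eqref{Epack} this proves (ii). Parts (i) and (iii) follow by applying Fubini's theorem to $p$, since $\xi_G(\cV)=1$ and the map $(h,V)\mapsto hV$ carries $\xi_H\times\xi_G$ to $\xi_G$.
\end{proof}

\section{Proof of Theorem \ref{TA}}\label{S4}

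\subsection{Preliminaries}

Let $K$, $\mu$ and $t$ be as in Theorem \ref{TA}. For $\theta>0$ put $P_\theta(x,y)=x+\theta y$, and abbreviate $f_\theta=f_{P_\theta,K}$ and $\sigma_\theta=\sigma_{P_\theta}$. Since $\log b/\log a$ is irrational, for every $N$
\begin{equation}\label{Edense}
\{b^ka^{-l}:k,l\ge N\}\ \text{ is dense in }(0,\infty).
\end{equation}

\subsection{Auxiliary lemmas}

The first lemma is the analogue of Proposition \ref{PI}. It does not use the Pisot assumption.

\begin{lem}\label{Lprod}
Put $\omega(\theta)=\theta^{1-d_a}(1+\theta^2)^{t/2}$. There is a constant $\gamma\ge0$ such that $f_\theta\,d\cH^1=\gamma\,\omega(\theta)\,dP_\theta\mu$ for every $\theta>0$.
\end{lem}

\begin{proof}
Let $k,l\ge0$, $A(x,y)=(a^lx,b^ky)$ and $\theta'=\theta b^ka^{-l}$. The set $K$ is partitioned into $2^{k+l}$ translates $Q$ of $AK$, each of mass $2^{-k-l}$. We have $P_\theta A=a^lP_{\theta'}$ and $A(-\theta',1)=b^k(-\theta,1)$. So $A$ maps the line $P_{\theta'}^{-1}(u)$ onto $P_\theta^{-1}(a^lu)$, and multiplies lengths on it by $b^k(1+\theta^2)^{1/2}(1+\theta'^2)^{-1/2}$. Hence
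\[
\sigma_\theta(Q)=a^lb^{kt}\Big(\frac{1+\theta^2}{1+\theta'^2}\Big)^{t/2}\sigma_{\theta'}(K).
\]
From $a^{d_a}=b^{d_b}=\frac12$ we get $a^lb^{kt}=2^{-k-l}(\theta/\theta')^{1-d_a}$. In terms of $\gamma(\theta)=\sigma_\theta(K)/\omega(\theta)$, the formula becomes
\begin{equation}\label{Erect}
\sigma_\theta(Q)=\mu(Q)\,\omega(\theta)\,\gamma(\theta').
\end{equation}
Summing over $Q$ gives $\gamma(\theta)\le\gamma(\theta b^ka^{-l})$. By \eqref{Edense} and Lemma \ref{Lusc}, it follows that $\gamma(\theta)\le\gamma(\theta_1)$ for all $\theta,\theta_1>0$. Thus $\gamma$ is constant, and \eqref{Erect} is the hypothesis of Lemma \ref{Lid}.
\end{proof}

The second lemma, with its proof, is a weak form of Theorem 4.1 in \cite{NPS}. The estimate for Pisot numbers goes back to Erd\H{o}s \cite{Er}.

\begin{lem}\label{Lsing}
For some $\theta>0$ the measure $P_\theta\mu$ is not absolutely continuous.
\end{lem}

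\begin{proof}
Let $\rho\in\{a,b\}$ and $\kappa_\rho=\prod_{j\in\mathbb{Z}}|\cos(\pi\rho^j)|$. No factor vanishes, because $0<\rho^j<\frac12$ for $j\ge1$ and $\rho^j$ is an algebraic integer for $j\le0$. Since $\rho^{-1}$ is a Pisot number, the distance from $\rho^j$ to $\mathbb{Z}$ decays exponentially as $|j|\to\infty$. So $\kappa_\rho>0$. With $\widehat\nu(\zeta)=\int e^{2\pi i\zeta x}\,d\nu(x)$, for every $l\ge0$ we have
\[
\Big|\widehat{\mu_\rho}\Big(\frac{\rho^{-l}}{1-\rho}\Big)\Big|=\prod_{j\ge-l}|\cos(\pi\rho^j)|\ge\kappa_\rho.
\]
As $\widehat{P_\theta\mu}(\zeta)=\widehat{\mu_a}(\zeta)\,\widehat{\mu_b}(\theta\zeta)$, the open set
\[
O_N=\big\{\theta>0:|\widehat{P_\theta\mu}(\zeta)|>\kappa_a\kappa_b/2\text{ for some }\zeta>N\big\}
\]
contains $\frac{1-a}{1-b}\,a^lb^{-k}$ whenever $k\ge0$ and $a^{-l}>N$. By \eqref{Edense} it is dense. Baire's theorem gives $\theta\in\bigcap_{N\ge1}O_N$, and the Riemann--Lebesgue lemma finishes the proof.
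\end{proof}

\subsection{Completion of the proof}

If the constant $\gamma$ in Lemma \ref{Lprod} were positive, every $P_\theta\mu$ would be absolutely continuous, contrary to Lemma \ref{Lsing}. So $\gamma=0$, and $f_\theta=0$ a.e.\ for every $\theta>0$. By (F1), this is (i) for lines of negative slope. The reflection $(x,y)\mapsto(x,1-y)$ preserves $K$ and gives the lines of positive slope. Parallel to an axis, almost every slice is empty. This proves (i), and (ii) follows from (i), (F3) and Fubini's theorem. \qed

\begin{thebibliography}{BKY}

\bibitem[Ba]{Ba} B. B\'ar\'any, \emph{Hausdorff measure of dominated planar self-affine sets with large dimension}, arXiv:2504.04525.

\bibitem[BKY]{BKY} B. B\'ar\'any, A. K\"aenm\"aki and H. Yu, \emph{Finer geometry of planar self-affine sets}, arXiv:2107.00983.

\bibitem[Er]{Er} P. Erd\H{o}s, \emph{On a family of symmetric Bernoulli convolutions}, Amer. J. Math. 61 (1939), 974--976.

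\bibitem[Fa]{Fa} \'A. Farkas, \emph{Projections of self-similar sets with no separation condition}, Israel J. Math. 214 (2016), 67--107.

\bibitem[Ke]{Ke} T. Kempton, \emph{Sets of $\beta$-expansions and the Hausdorff measure of slices through fractals}, J. Eur. Math. Soc. 18 (2016), 327--351.

\bibitem[Ma]{Ma} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem[NPS]{NPS} F. Nazarov, Y. Peres and P. Shmerkin, \emph{Convolutions of Cantor measures without resonance}, Israel J. Math. 187 (2012), 93--116.

\bibitem[Or]{Or} T. Orponen, \emph{On the packing measure of slices of self-similar sets}, J. Fractal Geom. 2 (2015), 389--401.

\bibitem[Ra]{Ra} A. Rapaport, \emph{On the Hausdorff and packing measures of slices of dynamically defined sets}, J. Fractal Geom. 3 (2016), 33--74. Theorem numbers refer to arXiv:1502.05248.

\end{thebibliography}

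\end{document}
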